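# On the length of connected sets and the multiplicity of closed paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti and Ottolini proved that the length of a locally compact connected set is the supremum of the sums of the diameters of disjoint connected subsets, and asked whether local compactness can be weakened or removed. We prove the formula for all σ-compact connected sets, and for all connected subsets of a $G_\delta$ set with σ-finite length. Two planar examples show that it fails in general and that both results are sharp. We also extend their parametrization theorem, by determining all multiplicities and degrees of the closed parametrizations of a continuum with finite length.

## 1. Introduction

Let $E$ be a connected set in a metric space, and call *length* of $E$ its one-dimensional Hausdorff outer measure $\mathscr H^1(E)$. By a theorem of Alberti and Ottolini ([AO], Theorem 2.5), if $E$ is locally compact then
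$$\mathscr H^1(E)=\sup\Big\{\sum_i\operatorname{diam}(E_i)\Big\},\tag{1.1}$$
where $\{E_i\}$ ranges over the finite disjoint families of connected subsets of $E$. The $E_i$ can even be required to be *continua*, that is, compact and connected. The same authors proved that a continuum with finite length has a closed parametrization with degree zero and multiplicity $2$ almost everywhere ([AO], Theorem 4.4, refining [Wa]). Each result gives a proof of Gołąb's semicontinuity theorem. Our aim is to find how far each of them extends.

Whether (1.1) needs local compactness was left open in [AO], Remark 2.6(ii). Theorem 2.3 shows that it can be replaced by either of the following assumptions:

- $E$ is σ-compact;
- $E$ is contained in a $G_\delta$ subset of a complete space, and this subset has σ-finite length.

The second assumption does not require $E$ to be measurable. On the other hand, Theorem 2.4 shows that (1.1) fails for a rectifiable set obtained by deleting countably many points from a σ-compact set. It also fails for a $G_\delta$ set of Hausdorff dimension one.

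Fremlin [Fr] showed that connected sets with finite length are locally connected, and path-connected if they are Borel in their completion. For such sets Theorem 2.3 can be derived from his results by a covering argument. The difficulty is therefore to show that a finite supremum in (1.1) forces finite length. A different formula, based on Steiner trees, holds for all connected sets; see [Sw].

Our second subject is the parametrization of a continuum $X$ with finite length. Theorem 4.2 gives necessary and sufficient conditions for two functions $m$ and $\theta$ to be, almost everywhere, the multiplicity and the degree of a closed path onto $X$. The theorem of [AO] is the case $m=2$, $\theta=0$. We deduce a version of Euler's theorem on circuits, and replace the bound $2\mathscr H^1(X)$ by an exact formula for the least length of a closed parametrization (Corollary 4.3).

The closest earlier results are those of Kwiatkowska [Kw], who characterized the multiplicities of continuous maps between intervals, and of Gartside and Pitz [GP], who proved Euler's theorem for one-dimensional Peano continua. The latter theorem prescribes the multiplicity on the free arcs, and a continuum with finite length may have none.

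Formula (1.1) is treated in Section 2, and parametrizations in Section 4. Section 3 collects the local properties of continua with finite length that are needed in both.

## 2. The length of connected sets

This section answers the question on local compactness. The positive results are in Theorem 2.3 and the counterexamples in Theorem 2.4.

**2.1. Notation.** Let $(X,d)$ be a metric space; passing to its completion, we assume that it is complete. We write $B(x,r)$ for the closed ball, $S(x,r)$ for the set $\{y: d(x,y)=r\}$, and $|T|$ for the Lebesgue measure of $T\subset\mathbb R$. A set is *nondegenerate* if it has at least two points, and *null* if it has length zero. The word "small" refers to the diameter. We use three standard facts.

(F1) If $C$ is connected, then $\mathscr H^1(C)\ge\operatorname{diam}(C)$ ([AO], Lemma 2.11).

(F2) If $C$ is a continuum and $0<2r<\operatorname{diam}(C)$, then every point of $C$ lies in a subcontinuum with diameter between $r$ and $2r$ (apply [AO], Lemma 2.14, to a ball in $C$).

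(F3) If $g:X\to\mathbb R$ is Lipschitz and $A$ has finite length, then $A\cap g^{-1}(t)$ is finite for a.e. $t$. If $A$ is null, this set is empty for a.e. $t$ ([Fe], 2.10.25).

**2.2. The set functions $\Lambda_\delta$ and $L_\delta$.** For $E\subset X$ and $\delta\in(0,+\infty]$, let $\Lambda_\delta(E)$ be the supremum of $\sum_i\operatorname{diam}(E_i)$ over the finite disjoint families of connected sets $E_i\subset E$ with $\operatorname{diam}(E_i)\le\delta$. Let $L_\delta(E)$ be the same supremum restricted to families of continua.

**2.3. Theorem.** *Let $E\subset X$ have countably many connected components, and let $\delta\in(0,+\infty]$.*

(i) *If $E$ is σ-compact, then $\mathscr H^1(E)=\Lambda_\delta(E)=L_\delta(E)$.*

(ii) *If $E$ is contained in a $G_\delta$ set with σ-finite length, then $\mathscr H^1(E)=\Lambda_\delta(E)$.*

**2.4. Theorem.** *There are bounded connected sets $E\subset\mathbb R^2$ such that, for every $\delta\in(0,+\infty]$,*
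$$\mathscr H^1(E)=+\infty,\qquad \Lambda_\delta(E)\le\min\{\delta,\operatorname{diam}(E)\},\qquad L_\delta(E)=0.\tag{2.1}$$
*One can require either of the following properties:*

(i) *$E$ is a σ-compact set minus a countable set, and is covered by countably many segments and a null set;*

(ii) *$E$ is a $G_\delta$ set and $\mathscr H^h(E)=0$, where $h$ is any prescribed gauge function with $h(t)=o(t)$ as $t\to0$.*

**2.5. Remark.** (i) A connected, locally compact metric space is σ-compact, so Theorem 2.3(i) contains Theorem 2.5 of [AO]. Theorem 2.3(ii) applies whenever $\overline E$ has σ-finite length. It also applies whenever $E$ has finite length, since $E$ is then contained in a $G_\delta$ set with the same length.

(ii) By Theorem 2.4(i), the assumption of Theorem 2.3(i) does not tolerate a countable exceptional set, and in Theorem 2.3(ii) one cannot replace $G_\delta$ by $F_\sigma$. By Theorem 2.4(ii), σ-finite length cannot be replaced by measure zero for any gauge $h(t)=o(t)$.

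(iii) In Theorem 2.3(ii) one cannot replace $\Lambda_\delta$ by $L_\delta$. Let $\phi(t):=\sin(\pi/t)$ for $0<|t|\le1$, and $\phi(t):=0$ otherwise. Let $(q_n)$ enumerate the rationals, and put
$$f_n(t):=\sum_{i\le n}\varepsilon_i\,\phi\big((t-q_i)/\varepsilon_i\big).$$
Here $\varepsilon_n\in(0,2^{-n}]$ is so small that $f_{n-1}$ oscillates by less than $2^{-n}$ on $I_n:=[q_n-\varepsilon_n,q_n+\varepsilon_n]$. The uniform limit $f$ is a Darboux function of Baire class one, so its graph is a connected $G_\delta$ set (see [Br], Chapter 2). The graph contains no nondegenerate continuum, because $f$ is discontinuous at every $q_n$. Its part over $I_n$ has diameter $O(2^{-n})$, so it is covered by a null set and the graphs of the $f_n$. Hence it has σ-finite length.

We turn to the proofs. Lemma 2.7 reduces Theorem 2.3 to finding small connected sets through the points of $E$. These will come from Propositions 2.8 and 2.9. First we recall Vitali's covering theorem (cf. [Fa], Theorem 1.10), which holds in every metric space.

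**2.6. Lemma.** *Let $\mathscr V$ be a family of nondegenerate closed sets with bounded diameters, in which every disjoint sequence has summable diameters. If every point of $A$ lies in arbitrarily small members of $\mathscr V$, then a countable disjoint subfamily covers almost all of $A$.*

**Proof.** As long as possible, choose $C_n\in\mathscr V$ disjoint from $C_1,\dots,C_{n-1}$, with diameter more than half the supremum of those available. If the process stops, $A$ is covered.

Otherwise, fix $n$. Each $x\in A':=A\setminus\bigcup_iC_i$ lies in some $C\in\mathscr V$ disjoint from $C_1,\dots,C_n$. Since $\operatorname{diam}(C_j)\to0$, there is a first $j>n$ such that $C$ meets $C_j$, and then $\operatorname{diam}(C)\le2\operatorname{diam}(C_j)$. So $A'$ is covered by sets with diameters at most $5\operatorname{diam}(C_j)$, $j>n$. Letting $n\to\infty$, we find that $A'$ is null. ∎

**2.7. Lemma.** *Let $E\subset X$, and let $E'$ (respectively $E''$) be the set of points that lie in arbitrarily small nondegenerate connected subsets (respectively, continua) of $E$. Then*
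$$\mathscr H^1(E')\le\Lambda_\delta(E),\qquad \mathscr H^1(E'')\le L_\delta(E)\le\Lambda_\delta(E)\le\mathscr H^1(E).$$

**Proof.** For the first inequality, assume $\Lambda_\delta(E)<\infty$ and take $0<\eta<\delta$. Apply Lemma 2.6, in the space $E$, to the nondegenerate closed connected sets with diameter at most $\eta$. This gives $\mathscr H^1_\eta(E')\le\Lambda_\delta(E)$, and we let $\eta\to0$. The estimate for $E''$ is proved in the same way.

The last inequality follows from (F1), because connected sets with finite length are $\mathscr H^1$-measurable. This fact is Corollary 3.3, whose proof uses nothing from this section beyond (F1)–(F3). ∎

Both $L_\delta(E)$ and $\Lambda_\delta(E)$ are the sums of their values on the components of $E$. By Lemma 2.7 and the subadditivity of length, it is thus enough to prove Theorem 2.3 for nondegenerate connected sets.

For results related to the next proposition, in the setting of finitely Suslinian spaces, see [GLT] and [GT]. The last step of the proof is modelled on the sum theorem of dimension theory.

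**2.8. Proposition.** *Let $E$ be a connected σ-compact metric space in which every disjoint sequence of continua has diameters tending to $0$. Then any two points of $E$ lie in a continuum contained in $E$.*

**Proof.** All sets in this proof are subsets of $E$. Call two points equivalent if they lie in a common continuum, and let $[x]$ be the class of $x$. By assumption, for each $\varepsilon>0$ only finitely many classes have diameter greater than $\varepsilon$.

*Step 1: if $x_n\to x$ and all $x_n$ lie in one class, then along a subsequence $x_n$ and $x$ lie in continua with diameters tending to $0$.*

We may assume that the class contains two points at distance $\varepsilon>0$. Each $x_n$ lies in a continuum that contains both. By (F2), for $k\ge1$ there is a continuum $C_{n,k}\ni x_n$ with diameter between $r_k:=2^{-k-1}\varepsilon$ and $2r_k$.

For fixed $k$, no infinite sequence of these continua is disjoint. Ramsey's theorem therefore gives infinite sets $I_1\supset I_2\supset\cdots$ such that the $C_{n,k}$ with $n\in I_k$ intersect pairwise. Choose increasing indices $n_k\in I_k$. Then
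$$\{x\}\cup\bigcup_{j\ge k}\big(C_{n_j,j}\cup C_{n_{j+1},j}\big)$$
is a continuum which contains $x_{n_k}$ and has diameter at most $8r_k$.

It follows that the classes are closed.

*Step 2: every compact set $K$ is contained in a compact set $K^+$ whose components lie in distinct classes.*

Suppose first that $K$ lies in one class. Let $\rho(x,y)$ be the infimum of the diameters of the continua containing $x$ and $y$. This is a distance on $K$, and by Step 1 it makes $K$ compact. If $(y_j)$ is a dense sequence in $K$, total boundedness gives $\min_{i<j}\rho(y_i,y_j)\to0$. So we can join each $y_j$, $j>1$, to an earlier point by a continuum, with diameters tending to $0$. The union of $K$ and these continua is a continuum.

In general, for each class $C$ that meets $K$, choose a continuum containing $K\cap C$; it is contained in $C$. The union $K^+$ of these continua is compact, since it contains $K$, they all meet $K$, and only finitely many have diameter above any given $\varepsilon>0$. They are precisely the components of $K^+$.

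*Step 3: sets that are apart.* For $A\subset E$ put $u_A(x):=\operatorname{dist}([x],A)$. This function is lower semicontinuous. Indeed, if $x_n\to x$, we may assume that the classes $[x_n]$ are all equal or all distinct. In the first case they equal $[x]$. In the second, $u_A(x_n)\to\operatorname{dist}(x,A)\ge u_A(x)$.

Say that $A$ and $B$ are *apart* if $\inf(u_A+u_B)>0$. Such sets are disjoint, and have open neighbourhoods that are apart. Moreover,
$$\text{if $K$ is compact and $u_A>0$ on $K$, then $A$ and $K$ are apart.}\tag{2.2}$$
Otherwise there would be points $x_n$ with $\operatorname{dist}(x_n,K)\to0$ and $u_A(x_n)\to0$, and $u_A$ would vanish at a limit point in $K$.

*Step 4: conclusion.* Let $A,B$ be apart and let $K$ be compact. No component of $K^+$ meets both of the closed sets $\{u_A=0\}$ and $\{u_B=0\}$. In a compact space, each component is the intersection of the clopen sets that contain it. Hence $K^+$ splits into disjoint compact sets $K',K''$ with $u_B>0$ on $K'$ and $u_A>0$ on $K''$.

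No class meets both $K'$ and $K''$, and classes are closed, so $u_{K'}>0$ on $K''$. By (2.2), the sets $A\cup K'$ and $B\cup K''$ are apart. We have shown that $A$ and $B$ can be enlarged to open sets that are apart and together cover $K$.

If $a$ and $b$ were not equivalent, then $\{a\}$ and $\{b\}$ would be apart by (2.2). Enlarging them repeatedly, along a sequence of compact sets that covers $E$, we would split $E$ into two disjoint nonempty open sets. ∎

**Proof of Theorem 2.3(i).** Let $E$ be connected and nondegenerate. We may assume $L_\delta(E)<\infty$. By (F2), the assumption of Proposition 2.8 holds, so every point lies in a nondegenerate continuum in $E$. By (F2) again $E''=E$, and Lemma 2.7 applies. ∎

**2.9. Proposition.** *Let $Y\subset X$ be a $G_\delta$ set with σ-finite length, and let $Z$ be any subset of $Y$. Suppose that for each $x\in Z$ there is $\rho(x)>0$ such that $Z\cap S(x,r)$ is infinite for a.e. $r\in(0,\rho(x))$. Then $Z$ is empty.*

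**Proof.** Suppose not. We spread a unit mass more and more thinly along $Z$, and obtain in the limit a subset of $Y$ whose length is both zero and positive.

The set $Y$ is separable, so we may replace $X$ by the complete separable space $\overline Y$. Write $Y=\bigcap_nO_n$ with $O_n$ open. Let $\nu$ be a finite Borel measure with the same null sets as the restriction of $\mathscr H^1$ to $Y$. Choose a Borel set $\tilde Z$ of least $\nu$-measure with $Z\subset\tilde Z\subset Y$. Then every Borel subset of $\tilde Z\setminus Z$ is null. Below, $A$ denotes an arbitrary Borel set.

*Step 1: for $x\in Z$, $0<r<\rho(x)$ and $\eta>0$, there is a probability measure $\lambda$ on a compact set $K\subset\tilde Z\cap B(x,r)$ such that $\nu(K)<\eta$ and*
$$\lambda(A)\le\frac2r\operatorname{diam}(A)\ \text{ for all }A,\qquad \lambda(A)\le\operatorname{diam}(A)\ \text{ for sufficiently small }A.\tag{2.3}$$

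We construct disjoint compact sets $F_1,F_2,\dots$ in $\tilde Z$, which the function $d(x,\cdot)$ maps injectively onto sets $T_i\subset(0,r)$ with $|T_i|\ge r/2$. Once $F_1,\dots,F_{i-1}$ are removed, $\tilde Z$ still meets $S(x,t)$ for a.e. $t<r$. The Jankov–von Neumann theorem ([Ke], Theorem 18.1) selects a point of this intersection as a Lebesgue measurable function of $t$. By Lusin's theorem the selection is continuous on a compact set $T_i$ with $|T_i|\ge r/2$, and we let $F_i$ be its image.

Let $\lambda_i$ be the image on $F_i$ of the normalized Lebesgue measure on $T_i$. It satisfies the first inequality in (2.3). Put
$$\lambda:=\frac1N\sum_{i=N+1}^{2N}\lambda_i,\qquad K:=\bigcup_{i=N+1}^{2N}F_i .$$
For large $N$ we have $\nu(K)<\eta$ and $Nr\ge2$. A sufficiently small set meets at most one of these $F_i$, which gives the second inequality.

*Step 2: iteration.* We construct probability measures $\mu_n$ on compact sets $K_n\subset\tilde Z$, decreasing closed sets $W_n$, and positive constants $M,M_n,r_n$ with $M_n<M$, such that:

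(a) $\mu_n(A)\le M_n\operatorname{diam}(A)$ for all $A$;

(b) $\mu_n(A)\le\operatorname{diam}(A)$ if $\operatorname{diam}(A)\le r_n$;

(c) $W_n$ is a neighbourhood of $K_n$, contained in $O_n$ and in the $1/n$-neighbourhood of $K_n$, and $\nu(W_n)<1/n$.

Step 1 provides these objects for $n=1$. We then fix $M>\max\{M_1,24\}$.

Given stage $n$, choose $c\in(1,2)$ with $c^2M_n<M$. Let $Z_k:=\{x\in Z\cap K_n:\rho(x)>1/k\}$. The set $K_n\setminus\bigcup_k\overline{Z_k}$ is a Borel subset of $\tilde Z\setminus Z$, so by (a) it has $\mu_n$-measure zero. Fix $k$ with $\mu_n(\overline{Z_k})\ge1/c$. Next choose $r>0$ so small that
$$r<1/k,\qquad 8r\le(c-1)(r_n-8r),$$
and that the closed $r$-neighbourhood of $K_n$ lies in the interior of $W_n$.

Let $\{x_j\}$ be a maximal subset of $Z_k$ with mutual distances greater than $3r$. It is finite, and we can partition $\overline{Z_k}$ into Borel sets $Q_j\subset B(x_j,3r)$. Apply Step 1 to each ball $B(x_j,r)$ to obtain a measure $\lambda_j$, and set
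$$\mu_{n+1}:=\frac1{\mu_n(\overline{Z_k})}\sum_j\mu_n(Q_j)\,\lambda_j .$$
Let $K_{n+1}$ be the union of the corresponding compact sets. Taking $\eta$ small, we get $\nu(K_{n+1})<1/(n+1)$, so we can choose $W_{n+1}\subset W_n$ as in (c). Property (b) follows from (2.3).

To check (a), let $t:=\operatorname{diam}(A)$. If $t\le r$, then $A$ meets at most one ball $B(x_j,r)$. Since $\mu_n(Q_j)\le6r$ by (b), we get
$$\mu_{n+1}(A)\le c\cdot6r\cdot 2t/r\le24t.$$
Now let $t>r$. The sets $Q_j$ for which $B(x_j,r)$ meets $A$ have a union of diameter at most $t+8r$. If $t+8r\le r_n$, then (b) gives $\mu_{n+1}(A)\le c(t+8r)\le18t$. Otherwise $t+8r\le ct$, and (a) gives $\mu_{n+1}(A)\le c^2M_nt$. Thus we can take $M_{n+1}:=\max\{24,c^2M_n\}$.

*Step 3: conclusion.* By (c), the set $W:=\bigcap_nW_n$ lies in $Y$ and has $\nu(W)=0$, so it is null. Cover it by countably many open sets whose diameters have sum less than $1/M$, and let $O$ be their union. By (a), $\mu_n(O)<1$, so there are points $y_n\in K_n\setminus O$. By (c) the sequence $(y_n)$ is totally bounded. It therefore has a limit point, which belongs to $W\setminus O$. This is a contradiction. ∎

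**Proof of Theorem 2.3(ii).** Let $E$ be connected and nondegenerate, and assume $\Lambda_\delta(E)<\infty$. By Lemma 2.7 the set $E'$ has finite length, and it suffices to show that $Z:=E\setminus E'$ is empty.

Suppose that $x\in E$, that $0<2r<\operatorname{diam}(E)$, and that $E\cap S(x,r)$ is finite. Since $E$ is connected, every nonempty clopen subset of $E\cap B(x,r)$ meets $S(x,r)$. Hence $E\cap B(x,r)$ has finitely many components. They are clopen, so the component of $x$ meets $S(x,r)$ and is nondegenerate.

It follows that for $x\in Z$ the set $E\cap S(x,r)$ is infinite for all small $r$. But $E'\cap S(x,r)$ is finite for a.e. $r$, by (F3). So $Z$ satisfies the assumption of Proposition 2.9, and is empty. ∎

Both examples in Theorem 2.4 become totally disconnected when one point is removed. The first is a thinned version of the fan of Knaster and Kuratowski [KK]. The second is a well-known variant of Erdős's space, and the proof of its connectedness goes back to [Er]. See [Li] for related constructions.

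**2.10. The Cantor fan.** Let $\mathscr C$ be the space of all subsets of $\mathbb N=\{1,2,\dots\}$, with the product topology. Given positive numbers $\varepsilon_k$ with $\varepsilon_1\le1/4$ and $\varepsilon_{k+1}\le\varepsilon_k/4$, define
$$\iota(c):=\sum_{k\in c}\varepsilon_k,\qquad\Phi(c,y):=(y\,\iota(c),\,y)\qquad(c\in\mathscr C,\ 0\le y\le1).$$
The set $\iota(\mathscr C)$ is covered by $2^k$ intervals of length $2\varepsilon_{k+1}$. The map $\Phi$ embeds $\mathscr C\times(0,1]$ in the plane, and sends $\mathscr C\times\{0\}$ to the origin $o$.

Suppose that $P\subset\mathscr C\times(0,1]$ is nonempty and contains no vertical segment, and that $E:=\Phi(P)\cup\{o\}$ is connected. Then (2.1) holds. Indeed, every nondegenerate connected subset of $E$ contains $o$. This gives the bound on $\Lambda_\delta(E)$ and, by (F2), the equality $L_\delta(E)=0$. If $E$ had finite length, Theorem 2.3(ii) would give $\mathscr H^1(E)\le\delta$ for every $\delta$, contradicting (F1).

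**Proof of Theorem 2.4(i).** Take $\varepsilon_k:=4^{-k}$. Let $(q_j)$ enumerate the rationals in $(0,1)$, and let $\tau:\mathbb N\to\mathbb N$ take each value infinitely often. Put
$$I_{n,j}:=[q_j-4^{-n-j},\,q_j+4^{-n-j}].$$
Write $c=\{k_1<k_2<\cdots\}$. Let $F_l$ be the set of all $(c,y)\in\mathscr C\times[0,1]$ such that $y\in I_{n,\tau(k_n)}$ for every $n>l$ for which $k_n$ exists. Its complement is open, so $F_l$ is compact.

Let $E$ be obtained from $\bigcup_l\Phi(F_l)$ by deleting the countably many points $\Phi(s,q)$ with $s$ finite and $q\in\mathbb Q\cap(0,1]$. Then $E=\Phi(P)\cup\{o\}$, where the fibre of $P$ over a finite set consists of the irrationals in $(0,1)$, and the fibre over an infinite set has at most one point.

The finite sets contribute a subset of countably many segments. The rest of $E$ lies in $\bigcup_{n>l}\bigcup_j\Phi\big(\mathscr C\times (I_{n,j}\cap[0,1])\big)$ for every $l$. Each set in this union is covered by $2^{n+j}$ sets of diameter $O(4^{-n-j})$. Hence the rest of $E$ is null.

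It remains to prove that $E$ is connected. If not, there are disjoint open sets of the plane that cover $E$ and both meet it. Let $U,V$ be their preimages under $\Phi$, with $\mathscr C\times\{0\}\subset U$. For a finite set $s$ and an open interval $J\subset(0,1)$, say that $(s,J)$ is *split* if $\{s\}\times J$ meets both $U$ and $V$. Finite sets are dense in $\mathscr C$, so some pair $(s_0,(0,1))$ is split.

Let $(s,J)$ be split, and let $n:=\#s$. The traces of $U$ and $V$ on $\{s\}\times J$ cover its irrational points, so their closures have a common point in $\{s\}\times J$. This point is outside $U\cup V$, and thus has the form $(s,q_j)$. Choose an open interval $J'$ with $q_j\in J'\subset J\cap I_{n+1,j}$. Then $(s,J')$ is split, and so is $(s\cup\{k\},J')$ for every large $k$. We choose such a $k$, greater than all elements of $s$, with $\tau(k)=j$.

Iterate this from $(s_0,(0,1))$. The finite sets increase to an infinite set $c$, and the intervals shrink to a point $y$, with $(c,y)\in F_l$ for $l\ge\#s_0$. Thus $\Phi(c,y)\in E$, and $(c,y)\in U\cup V$. But $(c,y)$ belongs to $\overline U\cap\overline V$, a contradiction. ∎

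**Proof of Theorem 2.4(ii).** The whole fan is covered by $O(2^k/\varepsilon_{k+1})$ sets of diameter at most $4\varepsilon_{k+1}$. So it is $\mathscr H^h$-null if the $\varepsilon_k$ decrease fast enough. Put
$$\sigma(c):=\sum_{k\in c}1/k,\qquad P:=\{(c,e^{-\sigma(c)}):\sigma(c)<\infty\}.$$
The graph of a semicontinuous function is a $G_\delta$ set, and hence so is $E:=\Phi(P)\cup\{o\}$.

Suppose that $V$ is a nonempty clopen subset of $E$ with $o\notin V$. Identify the points of $\Phi(P)$ with the corresponding sets $c$. Then $\sigma$ is bounded on $V$, and $V$ contains a finite set $s_0$.

Given a finite $s_n\in V$, add to it consecutive integers, one at a time, starting beyond $n$ and beyond all elements of $s_n$. Since the harmonic series diverges, we eventually leave $V$. Let $s'_{n+1}$ be the first set outside $V$, and let $s_{n+1}$ be the preceding one.

The sets $s_n$ increase to a set $c$ with $\sigma(c)<\infty$. Both $s_n$ and $s_n'$ converge to $c$ in $\mathscr C$, and both $\sigma(s_n)$ and $\sigma(s_n')$ converge to $\sigma(c)$. So $c$ is a boundary point of $V$ in $E$, a contradiction. ∎

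## 3. Local structure of continua with finite length

We show here that almost every point of a continuum with finite length has two sides, and we use this to define the degree of a path pointwise.

From now on, except in Corollary 3.3, $X$ is a nondegenerate continuum with finite length, and "a.e." refers to $\mathscr H^1$. The space $X$ is the image of a Lipschitz path ([Wa]; [AO], Theorem 4.4). It is therefore locally connected, and its connected open subsets are arcwise connected. Nonempty open sets have positive length, by (F1) and (F2).

**3.1. Corridors and regular points.** A point $x$ is a *local cut point* if $V\setminus\{x\}$ is disconnected for some connected open set $V\ni x$. Each component of $V\setminus\{x\}$ has $x$ in its closure, so the same is then true for every smaller connected open neighbourhood.

A *corridor* is a connected open set $U$ whose boundary consists of two points, called its *ends*, neither of which is interior to $\overline U$. A point is *regular* if it is a local cut point and lies in arbitrarily small corridors.

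Let $x$ be regular, with $V$ as above. Each component of $V\setminus\{x\}$ contains an end of every sufficiently small corridor around $x$, so there are exactly two components. For each regular $x$ we fix such a neighbourhood $V(x)$, and label the components $V_-(x)$ and $V_+(x)$. Their traces on any smaller connected open neighbourhood of $x$ are connected, by the same argument. Their germs at $x$ are the negative and positive *sides* of $x$.

A corridor $U$ is *centered* at $x$ if $x\in U$, $\overline U\subset V(x)$, and each of $V_\pm(x)$ contains one end. Every sufficiently small corridor containing $x$ is centered at $x$.

**3.2. Proposition.** (i) *If $H$ is any set of local cut points, then all but countably many points of $H$ lie in arbitrarily small corridors with ends in $H$.*

(ii) *Almost every point of $X$ is regular.*

Statement (i) is a form of Whyburn's theorem on local separating points ([Wh], III.9), which has a short proof when the length is finite. Corridors play the role of the pseudo-edges used by Georgakopoulos [Ge] for graph-like continua. We claim no novelty for this proposition or for the next corollary; see [Fr] for the general structure theory.

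**3.3. Corollary.** *In a metric space, every connected set with finite length is $\mathscr H^1$-measurable.*

**3.4. Multiplicity and degree.** The *multiplicity* of a path $\gamma$ at $x$ is $N(\gamma,x):=\#\gamma^{-1}(x)$. We regard closed paths as maps on the circle $\mathbb R/\mathbb Z$. For paths with finite length the multiplicity is a Borel function, and
$$\operatorname{length}(\gamma)=\int_XN(\gamma,x)\,d\mathscr H^1(x)\tag{3.1}$$
([AO], Proposition 3.5). Conversely, a path with integrable multiplicity has finite length, because $d(\gamma(s),\gamma(t))\le\mathscr H^1(\gamma([s,t)))$ by (F1).

Let $x$ be regular and let $t$ be isolated in $\gamma^{-1}(x)$. We call $t$ a *crossing* with sign $+1$ if at that time $\gamma$ passes from $V_-(x)$ to $V_+(x)$, and with sign $-1$ if it passes the other way. If $\gamma^{-1}(x)$ consists of finitely many crossings, then $\deg(\gamma,x)$ is the sum of their signs.

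**3.5. Proposition.** *If $\gamma$ is a closed path with finite length, then $\deg(\gamma,x)$ is defined for a.e. $x$. If $\gamma$ is Lipschitz and $\deg(\gamma,\cdot)=0$ a.e., then $\gamma$ has degree zero in the sense of* [AO]*; that is, $\int(f\circ\gamma)(g\circ\gamma)'\,dt=0$ for all Lipschitz $f,g:X\to\mathbb R$.*

**Proof of Proposition 3.2.** (i) Use a countable base of connected open sets and a countable dense set. This reduces the claim to the case where all points of $H$ separate two fixed points $p,q$ in a fixed connected open set $V$. Then $H$ lies on an arc from $p$ to $q$ in $V$, and we order it along this arc.

For $a\in H$ let $P_a$ be the component of $V\setminus\{a\}$ containing $p$, and put $\varphi(a):=\mathscr H^1(P_a)$. If $a<b$, then $P_a\cup\{a\}\subset P_b$. The open set $P_b\setminus(P_a\cup\{a\})$ contains the open subarc between $a$ and $b$; let $U_{a,b}$ be its component containing that subarc. By (F1),
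$$0<\operatorname{diam}(U_{a,b})\le\varphi(b)-\varphi(a).$$
So $\varphi$ is strictly increasing. For all but countably many $x\in H$, the value $\varphi(x)$ is a limit of points of $\varphi(H)$ from both sides. Such a point $x$ lies in arbitrarily small sets $U_{a,b}$.

When $U_{a,b}$ is small, its closure lies in $V$ and its boundary is $\{a,b\}$. It is disjoint from $P_a$ and from the component of $V\setminus\{b\}$ containing $q$. These open sets accumulate at $a$ and $b$ respectively, so $U_{a,b}$ is a corridor.

(ii) By (i), it suffices to show that a.e. point is a local cut point. A Lipschitz function $g:X\to\mathbb R$ has only countably many local extreme values. By (F3) there is thus a Borel set $T_g\subset\mathbb R$ of full measure, containing no such value, over which all level sets are finite. Every point of $g^{-1}(T_g)$ is a local cut point.

Among the countable unions of sets $g^{-1}(T_g)$, choose one, $R$, of greatest length. For every $g$ the set $g^{-1}(T_g)\setminus R$ is null, so $|g(X\setminus R)|=0$. By [AO], Lemma 4.9, a Borel subset of a rectifiable curve with positive length has a Lipschitz image in $\mathbb R$ with positive measure. Hence $X\setminus R$ is null. ∎

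**Proof of Corollary 3.3.** Let $C$ be a nondegenerate connected set with finite length, and let $K$ be its closure in the completion of the space. For $x\in C$ and $0<2r<\operatorname{diam}(C)$, the function $d(x,\cdot)$ maps $C\cap B(x,r)$ onto $[0,r]$. So a $3r$-separated subset of $C$ has at most $\mathscr H^1(C)/r$ points. It follows that $K$ is a continuum with finite length.

If $K\setminus C$ were not null, it would contain uncountably many local cut points of $K$. Proposition 3.2(i) would then give arbitrarily small corridors in $K$ with ends outside $C$. Since $C$ is dense in $K$, these would disconnect $C$. ∎

**Proof of Proposition 3.5.** Almost every $x$ is regular and has finite multiplicity. Suppose that for such an $x$ some $t\in\gamma^{-1}(x)$ is not a crossing. Then $t$ lies in a closed rational interval $J$ such that $\gamma(J)$ misses one of the sets $V_\pm(x)$. Take $V$ in a fixed countable base of connected open sets, with $x\in V\subset V(x)$. The trace $W$ on $V$ of the missed set is a component of $V\setminus\gamma(J)$, and $V\cap\partial W=\{x\}$. There are countably many triples $(J,V,W)$, and hence countably many such $x$.

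For the second claim put $h:=g\circ\gamma$. By the area formula ([AO], Lemma 4.7), for a.e. $s$ the derivative $h'$ exists and is nonzero on $h^{-1}(s)$, and
$$\int(f\circ\gamma)\,h'\,dt=\int_{\mathbb R}\ \sum_{x\in g^{-1}(s)}f(x)\sum_{t\in\gamma^{-1}(x)}\operatorname{sgn}h'(t)\ ds .$$
By (F3), for a.e. $s$ the set $g^{-1}(s)$ consists of finitely many points of degree zero. At such a point $x$, the function $g-s$ has a constant sign on each side. If $\gamma$ visits $x$, these signs are opposite, because $h'\ne0$. So the innermost sum equals $\pm\deg(\gamma,x)=0$. ∎

## 4. Parametrizations with prescribed multiplicity and degree

Which functions are the multiplicity of a closed path onto $X$? There are two obstructions. A closed path leaves every set as often as it enters it. Moreover, each passage through a point must continue for some distance, so the multiplicity near that point must leave room for all of them. We prove that there is no other obstruction.

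**4.1. Regions.** Let $G$ be a set of regular points. A *$G$-region* is an open set $A$ whose boundary is a finite subset of $G$. Each side of a point of $\partial A$ lies either in $A$ or outside $\overline A$.

Let $\partial^*A$ be the set of boundary points with exactly one side in $A$. For $x\in\partial^*A$, let $\varepsilon_A(x)=\pm1$ be the sign of that side. For a function $m$ and a finite set $S$ we write $m(S):=\sum_{x\in S}m(x)$.

**4.2. Theorem.** *Let $X$ be a nondegenerate continuum with finite length, and let $m:X\to\{1,2,\dots\}$ be a Borel function with $\int_Xm\,d\mathscr H^1<\infty$.*

(i) *A closed path $\gamma$ with $N(\gamma,\cdot)=m$ a.e. exists if and only if there is a set $G$ of regular points, with null complement, such that:*

 (a) *$m(\partial^*A)$ is even for every $G$-region $A$;*

 (b) *for each $x\in G$ there is $r(x)>0$ such that $m(\partial^*A)\ge2m(x)$ for every $G$-region $A$ with $x\in\partial^*A$ and $\operatorname{diam}(A)<r(x)$.*

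(ii) *Given also $\theta:X\to\mathbb Z$, such a path with $\deg(\gamma,\cdot)=\theta$ a.e. exists if and only if $G$ can be chosen to satisfy in addition:*

 (c) *$(m\pm\theta)/2$ are nonnegative integers on $G$, and $\sum_{x\in\partial^*A}\varepsilon_A(x)\theta(x)=0$ for every $G$-region $A$.*

(iii) *If $m\le2$, then* (b) *follows from* (a).

*In* (i) *and* (ii) *the path is surjective, and it can be taken with constant speed $\int_Xm\,d\mathscr H^1$.*

Call a Borel set $Z\subset X$ *even* if there is a set $G$ of regular points, with null complement, such that $\#(Z\cap\partial^*A)$ is even for every $G$-region $A$.

**4.3. Corollary.** *The least length of a closed path onto $X$ is*
$$2\,\mathscr H^1(X)-\max\{\mathscr H^1(Z): Z\text{ is even}\}.$$
*A closed path with multiplicity $1$ a.e. exists if and only if $X$ is even.*

**4.4. Remark.** (i) For $m=2$ and $\theta=0$, conditions (a) and (c) are trivial, and (b) follows from (a). In view of Proposition 3.5, this case is Theorem 4.4 of [AO].

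(ii) Condition (b) cannot be omitted. On $X=[0,1]$ it forces $m$ to be lower semicontinuous on $G$. Thus, if $C$ is a Cantor set with positive measure, the function $2+2\cdot\mathbf 1_C$ satisfies (a) but does not agree a.e. with any multiplicity.

We begin with the easier assertions of the theorem.

**Proof of Theorem 4.2: necessity, and statement (iii).** Let $\gamma$ be a closed path with multiplicity $m$ a.e. It has finite length. Let $G$ be the set of regular points $x$ such that $\gamma^{-1}(x)$ consists of exactly $m(x)$ crossings; in case (ii), require also $\deg(\gamma,x)=\theta(x)$. By Proposition 3.5 the complement of $G$ is null.

For a $G$-region $A$, the function $\mathbf 1_A\circ\gamma$ is locally constant outside a finite set. Its one-sided limits differ exactly at the times $t\in\gamma^{-1}(\partial^*A)$, and the jump is $\varepsilon_A(\gamma(t))$ times the sign of the crossing. The jumps add up to zero, which gives (a) and the identity in (c). The numbers $(m\pm\theta)/2$ count the crossings of each sign.

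For (b), surround the points of $\gamma^{-1}(x)$ by disjoint closed intervals. Choose $r(x)>0$ smaller than the distances from $x$ to the images of their endpoints. If $A$ is as in (b), these images lie outside $\overline A$. Each of the $m(x)$ intervals contains a jump, and therefore at least two.

Finally, assume (a) and $m\le2$, and let $x\in\partial^*A$. By parity, (b) follows if $\partial^*A$ has a second point whenever $A$ is small. Let $W$ be the one of $V_\pm(x)$ whose germ lies in $A$. If $W$ missed $\partial^*A$, then $\overline A\cap W$ would be nonempty and clopen in $W$, so that $W\subset\overline A$. This is impossible when $\operatorname{diam}(A)$ is less than the diameters of both $V_\pm(x)$. ∎

To prove sufficiency we take a limit of Euler circuits of finite graphs, as is usual in this subject (cf. [GP]). Arbitrary circuits will not do, because short back-and-forth motions disappear in the limit and multiplicity is lost. The next lemma gives circuits that do not turn back inside prescribed sets.

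**4.5. Passages.** Let $\Gamma$ be a finite directed graph, with loops and multiple edges allowed. It is *balanced* if the indegree and outdegree agree at every vertex. The following definition ignores directions. A set $U$ of vertices is a *passage of width $k\ge1$* if:

- $U$ spans a connected subgraph;
- the edges with exactly one end in $U$ are divided into two *gates* of $k$ edges each, and all edges in a gate have the same inner end and the same outer end;
- every partition of $U$ into two classes which separates the inner ends of the gates is crossed by at least $k$ edges.

**4.6. Lemma.** *Let $\Gamma$ be connected and balanced. Let $\mathscr U$ be a family of passages with pairwise disjoint gates, any two of which are nested or disjoint. Then $\Gamma$ has a directed Euler circuit which, whenever it enters some $U\in\mathscr U$ through one gate, next leaves $U$ through the other.*

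**Proof.** We use induction on $\#\mathscr U$. For the empty family this is Euler's theorem.

Let $U$ be a minimal member, of width $k$. Consider the graph formed by the edges that touch $U$, with the outer ends of the two gates replaced by new vertices $\alpha$ and $\beta$. Suppose that $p$ edges leave $\alpha$ and $q=k-p$ enter it. By balance, $p$ edges enter $\beta$ and $q$ leave it.

Every cut separating $\alpha$ from $\beta$ has at least $p+q$ edges, and the number of forward edges minus the number of backward edges is $p-q$. So at least $p$ edges go forward. By Menger's theorem there are $p$ edge-disjoint directed paths from $\alpha$ to $\beta$. By balance, the remaining edges decompose into $q$ directed paths from $\beta$ to $\alpha$ and some directed cycles in $U$. Since $U$ is connected, we can splice these cycles into the paths, one at a time. This partitions the edges that touch $U$ into $k$ directed trails, each running from one gate to the other.

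In $\Gamma$, delete $U$ and replace each trail by a single edge. The new graph is connected and balanced. Since the gates are disjoint, the other gates are unaffected, and so are the passages disjoint from $U$.

If $U'\in\mathscr U$ strictly contains $U$, then it contains the outer ends of both gates of $U$, and $U'\setminus U$ is a passage in the new graph. Indeed it is connected, and a partition of it extends to a partition of $U'$ with the same number of crossing edges: put $U$ in the class of the outer end of its first gate.

We apply the inductive hypothesis, and replace the new edges by their trails. ∎

**Proof of Theorem 4.2: sufficiency.** Let $G$ satisfy (a) and (b), and also (c) in case (ii). Put $G_k:=\{x\in G:m(x)=k\}$.

Call a corridor $U$ *good, of weight $k$,* if its ends lie in $G_k$ and it is centered at some $x\in G_k$ with $\operatorname{diam}(U)<r(x)$. By Proposition 3.2(i), all but countably many points of $G_k$ lie in arbitrarily small good corridors of weight $k$.

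*Step 1: choice of the corridors.* Fix $x_0\in G$ and put $S_0:=\{x_0\}$. We construct increasing finite sets $S_n\subset G$ and finite families $\mathscr U_n$ of good corridors such that:

1. the members of $\mathscr U_n$ have diameter at most $1/n$, and their closures are disjoint from each other and from $S_{n-1}$;
2. outside a set of length less than $2^{-n}$, every $x$ lies in a member of $\mathscr U_n$ of weight $m(x)$;
3. $S_n$ contains the ends of the members of $\mathscr U_n$, and the components of $X\setminus S_n$ have diameter at most $1/n$.

Given $S_{n-1}$, choose compact sets $K_k\subset G_k\setminus S_{n-1}$, for finitely many $k$, which cover $X$ up to length less than $2^{-n}$. Give them disjoint open neighbourhoods that miss $S_{n-1}$. In the neighbourhood of $K_k$, apply Lemma 2.6 to the closures of the good corridors of weight $k$ and diameter at most $1/n$; the summability assumption holds by (F1). Keeping finitely many of the selected corridors, we obtain properties 1 and 2.

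By (F3), we can cover $X$ with finitely many open balls of radius less than $1/(2n)$ whose spheres are finite subsets of $G$. We obtain $S_n$ by adding these spheres and the ends of the corridors to $S_{n-1}$.

By property 1, any two of the corridors chosen at any stages are nested or disjoint, and have distinct ends. None has $x_0$ in its closure.

*Step 2: the graphs $\Gamma_n$.* The vertices of $\Gamma_n$ are the components of $X\setminus S_n$. Each contains a side of some point of $S_n$, so there are finitely many. For each $x\in S_n$, we place $m(x)$ edges between the vertices that contain the two sides of $x$. The graph is connected because $X$ is.

Every vertex $A$ is a $G$-region, and its degree is $m(\partial^*A)$ plus twice the number of its loops. This is even by (a), so in case (i) we can make $\Gamma_n$ balanced by orienting it along any Euler circuit. In case (ii) we instead direct $(m(x)+\theta(x))/2$ of the edges at $x$ towards the positive side, and the others towards the negative side. The graph is then balanced by (c).

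*Step 3: corridors are passages.* Let $U\in\mathscr U_j$, with $j\le n$, have weight $k$ and ends $a,b$. Let $x\in G_k$ be a center as in the definition of a good corridor. We claim that the vertices of $\Gamma_n$ contained in $U$ form a passage of width $k$. They span a connected subgraph because $U$ is connected, and the gates are the edges at $a$ and the edges at $b$.

Divide these vertices into two classes, with unions $P$ and $Q$, such that the inner side of $a$ lies in $P$ and that of $b$ lies in $Q$. Let $T$ be the set of points of $S_n$ with one side in $P$ and one in $Q$. We must show that $m(T)\ge k$.

This is clear if $x\in T$. Otherwise both sides of $x$ lie in the same class, and by symmetry we may assume that it is $Q$. Let $W$ be the one of $V_\pm(x)$ that contains $a$, and put $A:=Q\cap W$. Then
$$\overline A\subset\overline U\cap(W\cup\{x\}),\qquad\partial A\subset S_n\cup\{x\}.$$
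So $A$ is a $G$-region, with $x\in\partial^*A$ and $\operatorname{diam}(A)<r(x)$.

Any other point of $\partial^*A$ lies in $W$ and has exactly one side in $Q$. It is not $b$, which is outside $W$, nor $a$, which has no side in $Q$. It therefore lies in $U$, and belongs to $T$. Now (b) gives
$$2k\le m(\partial^*A)\le k+m(T),$$
which proves the claim.

*Step 4: the paths $\gamma_n$.* Choose numbers $w(x)>0$, for $x\in\bigcup_nS_n$, with $\sum_xm(x)w(x)<1$. Apply Lemma 4.6 to $\Gamma_n$ and the passages given by $\mathscr U_1\cup\dots\cup\mathscr U_n$.

Starting with an edge at $x_0$, we turn the resulting circuit into a closed path $\gamma_n:[0,1]\to X$. For each edge at a point $x$, the path rests at $x$ for a time $w(x)$. It then moves to the point of the next edge, staying strictly between these two times inside the vertex that the circuit visits. This is possible because that vertex is arcwise connected and contains a side of each of the two points.

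Let $n\ge j$, and let $J$ be an interval shorter than $\min_{S_j}w$. It cannot contain a whole rest at a point of $S_j$. Hence $\gamma_n(J)$ lies in the closure of one component of $X\setminus S_j$, and has diameter at most $1/j$. The paths $\gamma_n$ are thus equicontinuous, and a subsequence converges uniformly to a closed path $\gamma$.

*Step 5: the limit path in a corridor.* Let $U\in\mathscr U_j$ have weight $k$ and ends $a,b$. For $n\ge j$, the set $\gamma_n^{-1}(U)$ consists of exactly $k$ open intervals, and on each of them $\gamma_n$ travels from one end to the other.

Along a further subsequence these intervals converge. We obtain closed intervals $J_1,\dots,J_k$ with disjoint interiors, on each of which $\gamma$ travels in $\overline U$ from one end to the other. They cover $\gamma^{-1}(U)$, because $U$ is open. In case (ii), the number of trips from $a$ to $b$ minus the number from $b$ to $a$ is $\varepsilon_U(a)\theta(a)$, as it is for every $\gamma_n$.

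*Step 6: multiplicity and degree.* By property 2 and the Borel–Cantelli lemma, a.e. $x\in G$ lies, for all large $j$, in a member $U$ of $\mathscr U_j$ of weight $k:=m(x)$. Fix such an $x$, different from the countably many values that $\gamma$ takes on intervals of constancy.

For large $j$ the corridor $U$ is centered at $x$. Every trip between its ends then passes through $x$, so $N(\gamma,x)\ge k$.

Suppose that $x$ had preimages $t_0<\dots<t_k$. The sets $\gamma([t_{i-1},t_i])$ have positive diameters, and for large $j$ these all exceed $\operatorname{diam}(U)$. But two consecutive $t_i$ must lie in the same one of $J_1,\dots,J_k$, a contradiction. Hence $N(\gamma,x)=k$.

Each trip therefore visits $x$ exactly once, and crosses it. In case (ii), name the ends so that $a\in V_-(x)$. Step 5 gives $\deg(\gamma,x)=\varepsilon_U(a)\theta(a)$. The $G$-region $A:=U\cap V_-(x)$ has $\partial^*A=\{a,x\}$, with $\varepsilon_A(a)=\varepsilon_U(a)$ and $\varepsilon_A(x)=-1$. So (c) yields $\deg(\gamma,x)=\theta(x)$.

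*Step 7: conclusion.* The image of $\gamma$ is closed and has null complement, so it is $X$. By Subsection 3.4, the length of $\gamma$ is $\int_Xm\,d\mathscr H^1$. We reparametrize $\gamma$ with constant speed. This collapses the intervals of constancy, and so changes the multiplicity and the degree at only countably many points. ∎

**Proof of Corollary 4.3.** A Borel set $Z$ is even exactly when $m:=2-\mathbf 1_Z$ satisfies (a) for some $G$. By Theorem 4.2, this happens exactly when $m$ is a.e. the multiplicity of a closed path. Such a path is surjective and has length $2\mathscr H^1(X)-\mathscr H^1(Z)$. The case $Z=X$ gives the last assertion.

A shortest closed path $\gamma$ onto $X$ exists, by the Arzelà–Ascoli theorem and the lower semicontinuity of the length of paths. By Theorem 4.2(i), the set $Z$ where its multiplicity is odd is an even set. Since $N(\gamma,\cdot)\ge2-\mathbf 1_Z$, formula (3.1) gives
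$$\operatorname{length}(\gamma)\ge2\mathscr H^1(X)-\mathscr H^1(Z).$$
Together with the first paragraph, this proves the formula and shows that the maximum is attained. ∎
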